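# Two-body dynamical localization in the momentum-coupled linear kicked rotor

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two linear kicked rotors become classically chaotic when their momenta are coupled by a term $k_pp_1p_2$. Simulations over $10^4$ kicks have suggested that the quantum system nevertheless localizes at small kick strength $K$, whatever the value of $k_p$. This work proves two localization theorems for this model and shows that some parameters must be excluded. First, for a set of couplings whose Hausdorff dimension tends to one as $K\to0$, and for almost all rotor frequencies, the Floquet spectrum is pure point. All momentum moments and the entanglement entropy then stay bounded for all time. Second, for all but a fraction $K^c$ of all parameters, the energy stays below $K$ for $\exp(\exp K^{-c})$ kicks. Both results hold at arbitrarily large values of the classical chaos parameter. In the other direction, for every $K>0$ a dense set of irrational parameters has nearly ballistic energy growth along a sequence of times.

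## I. Introduction

Dynamical localization is the arrest of chaotic energy growth by quantum interference. For a single kicked rotor it was explained through a mapping to a lattice with a pseudo-random potential [1]. Bourgain proved localization for weak kicks [2]. Shi and Wen recently proved it at every coupling for the nearest-neighbour version of the associated lattice model [3]. Both theorems concern one rotor.

Less is known with interactions. Linear kicked rotors (LKRs) [4] coupled through their positions localize, but that system is integrable [5]. For non-integrable coupled rotors, the evidence comes from simulations and from mappings to lattice models [6]. The closest rigorous two-body result, by Bourgain and Kachkovskiy [7], treats undriven particles in a strong quasi-periodic potential.

Nambudiripad, Kannan and Santhanam [8] introduced the momentum-coupled LKR ($m$-LKR), whose chaos is produced entirely by the interaction. They observed localized, subdiffusive and diffusive quantum regimes. They also inferred a threshold in $K$ below which the system localizes for every coupling. This leaves two questions. Is the localization permanent? Does it hold for all irrational parameters?

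We prove permanent localization on a large set of parameters, prove a doubly exponential lifetime for most parameters, and answer the second question negatively.

The main difficulty comes from the form $p_1p_2$, which is linear along every row and column of the momentum lattice. A square of side $L$ can therefore contain a resonant segment of length of order $KL$, however large $L$ is. The usual starting point of multiscale proofs, that resonances occupy a vanishing fraction of each length scale, is not available. We instead classify the resonant segments and show that they cannot join up.

The multiscale framework follows Ref. [9]. The exclusion of resonant parameters is in the spirit of Refs. [2,3], and the passage from eigenfunctions to dynamics is in the spirit of Ref. [10]. The weight used to control the segments is adapted from potential strategies in combinatorial and Diophantine games [11].

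Section II recalls the LKR, and Sec. III defines the $m$-LKR and states the results. Section IV contains the proofs. Entanglement is treated in Sec. V, and Sec. VI concludes.

## II. Linear kicked rotor

We set $\hbar$ and the kick period to one, and write $\|x\|_{\mathbb T}$ for the distance from $x$ to the nearest integer. A single LKR has the Hamiltonian $2\pi\alpha p+K\cos x\sum_n\delta(t-n)$. Starting from $p=0$,
$$
\langle p^2\rangle=\frac{K^2}{2}\,\frac{\sin^2\pi\alpha t}{\sin^2\pi\alpha}.
$$
The momentum thus explores a range of order $K/\|\alpha\|_{\mathbb T}$. In the coupled system, each rotor shifts the frequency of the other. For irrational $k_p/2\pi$ the shifted frequency comes arbitrarily close to an integer, which produces the long resonant segments.

## III. Momentum-coupled linear kicked rotor

With $V=\cos x_1+\cos x_2$ and $K>0$, the model of Ref. [8] is
$$
H=2\pi\alpha_1p_1+2\pi\alpha_2p_2+k_pp_1p_2+KV\sum_n\delta(t-n).
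$$

### A. Classical dynamics

In the variables $P_1=k_pp_1+2\pi\alpha_2$ and $P_2=k_pp_2+2\pi\alpha_1$, the stroboscopic map is
$$
P_i'=P_i+K_s\sin x_i,\qquad x_1'=x_1+P_2',\qquad x_2'=x_2+P_1',
$$
where $K_s=Kk_p$. Its largest Lyapunov exponent was estimated in Ref. [8] to be about $\ln K_s$ for $K_s\gg1$.

### B. Quantum dynamics

Put $\omega=k_p/2\pi$. The Floquet operator on the momentum lattice $\mathbb Z^2$ is
$$
F=e^{-iKV}e^{-2\pi i\phi},\qquad \phi(n)=\alpha_1n_1+\alpha_2n_2+\omega n_1n_2 .
$$
Here $V$ has matrix elements $1/2$ between nearest neighbours. The operator depends only on $(\alpha,\omega)\in\mathbb T^3$, where $\mathbb T=\mathbb R/\mathbb Z$. Adding multiples of $2\pi$ to $k_p$ therefore carries each result below to arbitrarily large $K_s$.

As in Ref. [8], let $\Psi_t=F^t|0\rangle$ and $E(t)=\langle\Psi_t|p_1^2+p_2^2|\Psi_t\rangle$. The following statements hold with absolute constants $K_0,c>0$.

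**Theorem 1.** For each $K\le K_0$ there is a set $\Omega_K\subset\mathbb T$, with $\dim_H\Omega_K\to1$ as $K\to0$, such that every $\omega\in\Omega_K$ has these properties.

(a) For almost every $\alpha\in\mathbb T^2$, the spectrum of $F$ is pure point, and
$$
\sum_n|n|^q\sup_{t\in\mathbb Z}|\langle n|F^t|o\rangle|^2<\infty\qquad\text{for all }o\in\mathbb Z^2,\ q>0 .
$$

(b) Outside a set of $\alpha$ of measure at most $K^c$, we have $E(t)\le K$ for all $t$.

**Theorem 2.** Let $K\le K_0$. Outside a set of $(\alpha,\omega)\in\mathbb T^3$ of Lebesgue measure at most $K^c$,
$$
E(t)\le K\qquad\text{for }0\le t\le\exp(\exp K^{-c}).
$$

**Theorem 3.** For every $K>0$ there is a dense $G_\delta$ set of $(\alpha,\omega)\in\mathbb T^3$ on which $E(t)>t^2/\ln t$ for infinitely many $t$.

## IV. Localization in the $m$-LKR

Throughout, $|n|$ is the maximum norm, and a *square* is a set $B(n,r)=\{m:|m-n|\le r\}$ with integer $r\ge0$. The letters $C,c$ denote positive absolute constants. *Probability* means Lebesgue measure in $\alpha$ at fixed $\omega$. In Secs. IV A–F we discard the null set on which $j\alpha_i+h\omega\in\mathbb Z$ for some $i$ and some integers $j\ge1$, $h$.

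### A. Finite squares

For a square $\Lambda$, define $F_\Lambda=e^{-iKV_\Lambda}e^{-2\pi i\phi}$, where $V_\Lambda$ is the restriction of $V$. Its set of eigenphases $\sigma(\Lambda)$ consists of the $\theta\in\mathbb T$ for which $e^{2\pi i\theta}$ is an eigenvalue. As $\Lambda\uparrow\mathbb Z^2$, $e^{-isKV_\Lambda}$ converges strongly to $e^{-isKV}$.

The phase obeys
$$
\phi(n+m)=\phi(n)+a(n)\cdot m+\omega m_1m_2,\qquad a(n)=(\alpha_1+\omega n_2,\ \alpha_2+\omega n_1).\tag{1}
$$
Moving the origin to $n$ thus replaces $\alpha$ by $a(n)$, which is again uniformly distributed. It replaces $\theta$ by $\theta(n):=\theta+\phi(n)$.

Along a line in parameter space the eigenphases can be chosen analytic, and first-order perturbation theory gives
$$
d\lambda=-\langle\, n\cdot d\alpha+n_1n_2\,d\omega\,\rangle ,\tag{2}
$$
where the average is taken in the corresponding eigenvector.

To follow a vector $\psi\in\ell^2(\Lambda)$ through a kick, put
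$$
\psi_s=e^{-isKV_\Lambda}e^{-2\pi i\phi}\psi,\qquad u_\psi(n)^2=|\psi(n)|^2+\int_0^1|\psi_s(n)|^2ds .
$$
For each $n$, $u_\psi(n)$ is a seminorm in $\psi$. Summing over an orthonormal basis gives
$$
\sum_\psi u_\psi(n)^2=2.\tag{3}
$$

**Lemma 1.** (i) Let $F_\Lambda\psi=e^{2\pi i\theta}\psi$ and $B(n,r+1)\subset\Lambda$. Then
$$
\operatorname{dist}\big(\theta,\sigma(B(n,r))\big)\max_{B(n,r)}u_\psi\le5K\sqrt{r+1}\max_{|m-n|=r+1}u_\psi(m).
$$
(ii) Let $\partial Y$ be the set of endpoints of bonds leaving a set $Y$, and suppose $Y\cup\partial Y\subset\Lambda$. For any $\psi$, and also when $\Lambda=\mathbb Z^2$,
$$
\|F1_Y\psi-1_YF_\Lambda\psi\|\le2K\Big(\sum_{m\in\partial Y}u_\psi(m)^2\Big)^{1/2}.
$$

*Proof.* Write $B=B(n,r)$, and let $d\le1/2$ be the distance in (i). Duhamel's formula gives
$$
1_B\psi_s=e^{-isKV_B}e^{-2\pi i\phi}1_B\psi+h_s,\qquad \|h_s\|\le h:=2K\sqrt{8(r+1)}\max_{|m-n|=r+1}u_\psi(m).
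$$
At $s=1$ this reads $(e^{2\pi i\theta}-F_B)1_B\psi=h_1$. Hence $4d\|1_B\psi\|\le h$ and $4d\|1_B\psi_s\|\le3h$, which proves (i). For (ii), apply Duhamel's formula to $i\partial_s1_Y\psi_s=KV1_Y\psi_s+K[1_Y,V]\psi_s$. ∎

**Lemma 2.** The probability that some two disjoint squares in $B(0,L)$ have eigenphases within $\eta$ of each other is at most $CL^{11}\eta$.

*Proof.* Disjoint squares are separated in one coordinate, say the first. By (2), the difference of two of their eigenphases is monotone in $\alpha_1$, with slope of modulus between $1$ and $2L$. It is therefore within $\eta$ of an integer on a set of measure $O(L\eta)$. There are $O(L^6)$ pairs of squares, each with $O(L^4)$ pairs of eigenphases. ∎

### B. Scales and good sites

Let $\gamma=10^{-3}$, and fix a multiple $R$ of $20$ with $R/20-3\ge2R^{1-\gamma}$. Define
$$
L_k=R^k,\qquad N_k=L_k^{1000},\qquad M_k=N_k^{20},\qquad \varepsilon_k=M_k^{-20}.
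$$
Let $k_0$ be the largest integer with $K\le\varepsilon_{k_0}^{10}$. Then $L_{k_0}$ is comparable to a fixed negative power of $K$. By choosing $K_0$ small, we may assume that $k_0$ exceeds any absolute constant. For $k\ge k_0$ put
$$
g_k=\varepsilon_{k_0}^{\,8\cdot2^{k-k_0}},\qquad\text{so that}\qquad g_{k+1}=g_k^2,\quad g_k\le\varepsilon_{k+1}^4 .
$$

Fix $\theta$. A site $n$ is *$k$-resonant* if $\operatorname{dist}(\theta,\sigma(B(n,r)))\le\varepsilon_k$ for some $r\le L_k$. Good sites are defined recursively, and all other sites are called bad.

- A site $n$ is *$k_0$-good* if $\|\theta(n)\|_{\mathbb T}>\varepsilon_{k_0}$.
- A site $n$ is *$(k+1)$-good* if it is not $(k+1)$-resonant, and at least four of the shells $|m-n|=10iL_k$, $1\le i\le R/20$, consist entirely of $k$-good sites.

**Lemma 3.** If $F_\Lambda\psi=e^{2\pi i\theta}\psi$, the site $n$ is $k$-good, and $B(n,L_k)\subset\Lambda$, then $u_\psi(n)\le g_k\max_{B(n,L_k)}u_\psi$.

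*Proof.* For $k=k_0$ use Lemma 1(i) with $r=0$. For the step to $k+1$, let $r$ be the radius of one of the four good shells. Lemma 1(i) and the induction hypothesis give
$$
\max_{B(n,r-1)}u_\psi\le\varepsilon_{k+1}^{-2}\,g_k\max_{B(n,r+L_k)}u_\psi\le g_k^{1/2}\max_{B(n,r+L_k)}u_\psi .
$$
Chaining these four inequalities gives the factor $g_k^2$. ∎

### C. Geometry of the resonances

Fix $k\ge k_0$ and write $\ell,N,M,\varepsilon$ for $L_k,N_k,M_k,\varepsilon_k$. Let $\Sigma(a,\omega)$ be the union of the sets $\sigma(B(0,r))$, $r\le\ell$, computed with $\alpha=a$. It has at most $\ell^4$ points. By (2), a change of parameters moves them by at most
$$
\ell\,(|\Delta a_1|+|\Delta a_2|)+\ell^2|\Delta\omega|.\tag{4}
$$
By (1), $n$ is $k$-resonant exactly when $\theta(n)$ is within $\varepsilon$ of $\Sigma(a(n),\omega)$.

We first show that, with rare exceptions, nearby resonances line up along rows and columns. A *skew triple* is a set of three $k$-resonant sites, of diameter at most $2N$, any two of which differ by at least $\ell^2$ in both coordinates.

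**Lemma 4.** There is a set $X_k\subset\mathbb T$, made of at most $(N\varepsilon)^{-1}$ intervals of length $\varepsilon$, with the following property. For $\omega\notin X_k$ there are at most $N^{16}$ cells of side $\varepsilon$ in $\mathbb T^2$ such that, for all $\alpha$ and $\theta$, every skew triple has a vertex $n$ with $a(n)$ in one of these cells.

*Proof.* Suppose that the diameter $D\ge\ell^2$ of the triple is attained in the first coordinate; the other case is symmetric. Label the vertices $n,n+y,n+z$ so that $|y_1|,|z_1|\ge D/2$, and put $a=a(n)$.

Divide the range $[0,1]^3$ of $(a,\omega)$ into $N^9$ cubes of side $N^{-3}$. On each cube, the points of $\Sigma$ at the three vertices move by $O(\ell N^{-2})$. The points at each vertex therefore avoid a fixed point of the circle. Listed in order, they are real functions obeying (4).

Subtracting the resonance conditions eliminates $\theta$. For suitable branches $\lambda_0,\lambda_y$ and an integer $I_y$,
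$$
\big|a\cdot y+\omega y_1y_2-\lambda_y\big(a+\omega(y_2,y_1),\omega\big)+\lambda_0(a,\omega)-I_y\big|\le2\varepsilon ,
$$
and likewise for $z$. There are $O(N^{13}\ell^{12})$ choices of $y$, $z$, the cube, the branches and the integers.

Compare two solutions with the same choices and with $|\Delta a_2|\le\varepsilon$. Subtracting their inequalities, using (4), and dividing by $y_1$ or $z_1$ gives
$$
|\Delta a_1+y_2\Delta\omega|+|\Delta a_1+z_2\Delta\omega|\le C\big(\varepsilon+\ell D^{-1}|\Delta a_1|+\ell|\Delta\omega|\big).
$$
Since $D\ge\ell^2$, this implies $|\Delta a_1|\le C(\varepsilon+D|\Delta\omega|)$. The right side is then at most $C(\varepsilon+\ell|\Delta\omega|)$. The left side is at least $|y_2-z_2||\Delta\omega|\ge\ell^2|\Delta\omega|$. Hence $|\Delta\omega|\le C\varepsilon$ and $|\Delta a_1|\le CN\varepsilon$.

All possible $(a,\omega)$ therefore lie in at most $CN^{14}\ell^{12}/\varepsilon\le N^{15}/\varepsilon$ cubes of the $\varepsilon$-grid. Let $X_k$ be the union of the grid intervals in $\omega$ that carry more than $N^{16}$ of these cubes. ∎

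Call $\omega$ *admissible up to $v$* if $\omega\notin X_k$ for $k_0\le k\le v$, and
$$
\|q\omega\|_{\mathbb T}\ge\frac1{L_{k_0}\,q}\qquad\text{for }1\le q\le\varepsilon_v^{-1}.\tag{5}
$$
The other $\omega$ form a set of measure at most $Cv/L_{k_0}$. We define $\Omega_K$ as the set of $\omega$ that are admissible up to every $v$.

Next we classify the rows with many resonances. A $k$-resonant site $m$ is *row-dense* if, for both $T=N$ and $T=\sqrt N$, at least $\ell^{-7}T$ of the sites $m+(t,0)$, $|t|\le T$, are $k$-resonant. Put $\rho=\ell^{27}/\sqrt N=\ell^{-473}$.

**Lemma 5.** Let $\omega$ be admissible up to $k$. There is a list of at most $\ell^{88}$ triples $(j,h,\kappa)\in\mathbb Z^2\times\mathbb T$, with $1\le j\le\ell^{25}$ and $|h|\le\ell^{25}$, such that every row-dense site $m$ satisfies
$$
\|ja_1(m)+h\omega\|_{\mathbb T}\le\ell^{25}/N,\qquad \|j\theta(m)+ha_2(m)-\kappa\|_{\mathbb T}\le\rho\tag{6}
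$$
for one of them. The same holds for columns, with the two rotors exchanged.

*Proof.* Along the row of $m$, $a_1$ is constant, while $(\theta(\cdot),a_2(\cdot))$ advances by $(a_1,\omega)$ at each step. Cut the range of $a_2$ into $\ell^{13}$ equal intervals. By (4), the resonant pairs $(\theta,a_2)$ lie in $\ell^{17}$ rectangles of total area at most $4\ell^{-8}$. These rectangles contain a fraction at least $\ell^{-7}/3$ of the $2N+1$ orbit points around $m$. The discrepancy of those points is therefore at least $c\ell^{-24}$.

The Erdős–Turán–Koksma inequality [12] bounds the discrepancy of a finite sequence in $\mathbb T^2$ by
$$
C\Big(J^{-1}+(\ln J)^2\max_{0<|(j,h)|\le J}|S_{j,h}|\Big)\qquad(J\ge2),
$$
where $S_{j,h}$ is the mean of the character $(j,h)$ over the sequence. Taking $J=\ell^{25}$ gives some $|S_{j,h}|\ge\ell^{-25}$. Summing the geometric series yields the first inequality in (6). Condition (5) rules out $j=0$, so we may take $j\ge1$. In particular, $a_1(m)$ is within $\ell^{25}/N$ of one of the $j$ solutions $a^*$ of $ja^*+h\omega=0$ in $\mathbb T$.

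Fix $(j,h,a^*)$, for which there are at most $3\ell^{75}$ choices. For $b\in\mathbb T$ let $\Gamma(b)=j\Sigma((a^*,b),\omega)+hb$, a set of at most $\ell^4$ points. Put $\chi(m)=j\theta(m)+ha_2(m)$. Over $\sqrt N$ steps along the row, $\chi$ changes by at most $\ell^{25}/\sqrt N$.

Let $m'=m+(t,0)$ be resonant, with $|t|\le\sqrt N$, and let $\|b-a_2(m')\|_{\mathbb T}<1/(4\ell\sqrt N)$. Then (4) gives
$$
\operatorname{dist}(\chi(m),\Gamma(b))\le C\ell^{25}/\sqrt N\le\rho/2 .\tag{7}
$$
By (5), these intervals of $b$ are disjoint for different $t$. So (7) holds on a set of $b$ of measure at least $\ell^{-8}/2$.

Choose a maximal family of such values $\chi(m)$ that are pairwise more than $\rho$ apart. Each $b$ satisfies (7) for at most $\ell^4$ members, so the family has at most $2\ell^{12}$ members. Take these as the values of $\kappa$. ∎

### D. Resonant segments do not join up

Call $\alpha$ *$v$-regular* if it satisfies two conditions.

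**(R1)** $\|j\alpha_i+h\omega\|_{\mathbb T}\ge L_k^{-80}/L_v$ whenever $i=1,2$, $k_0\le k\le v$, $1\le j\le L_k^{25}$ and $|h|\le L_k^{26}L_v$.

**(R2)** Eigenphases of disjoint squares in $B(0,2L_{v+2})$ are more than $2L_v^{-20}$ apart.

At a given level $k$, (R1) fails with probability $O(L_k^{-29})$. By Lemma 2, (R2) fails with probability $O(L_v^{-9})$. Thus $\alpha$ is $v$-regular with probability at least $1-L_{k_0}^{-1}$.

**Proposition.** Let $\omega$ be admissible up to $v$, and let $\alpha$ be $v$-regular. For every $\theta$, any two $v$-bad sites in $B(0,L_{v+2})$ are less than $5L_v$ apart.

*Proof.* **Step 1: obstacles.** For each level $k_0\le k\le v$, we cover the $k$-resonant sites by *obstacles*. Each obstacle is a set of $k$-resonant sites. It has a size $d$ that bounds its diameter, and a range $w$ that is a power of $R$. In the notation of Sec. IV C, there are three types.

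1. For each $n$ with $a(n)$ in a cell of Lemma 4, take the resonant sites of $B(n,2N)$. Set $d=4N$ and $w=M$.
2. Consider a triple of Lemma 5 and a row with $\delta:=\|ja_1+h\omega\|_{\mathbb T}\le\ell^{25}/N$. The second inequality in (6) defines intervals in that row, of length $2\rho/\delta$ and period $1/\delta$. The resonant sites of each interval form an obstacle. Set $d=2\rho/\delta$, and let $w$ be the largest power of $R$ not exceeding $1/\delta$. Treat columns in the same way.
3. Each remaining resonant site is an obstacle, with $d=\ell$ and $w=N$.

Every $k$-resonant site lies in an obstacle with $d,w\ge L_k$. For $k_0\le i\le v$, define the *load*
$$
W_i(x)=\sum(d/L_i)^{1-\gamma},
$$
summed over the obstacles of all levels that meet $B(x,L_i)$ and have $w\ge L_i$.

**Step 2: obstacles with $w=L_i$.** We bound their contribution from a fixed level $k$.

For type 1 we have $L_i=M$. By (5), two sites of $B(x,2M)$ cannot have $a(n)$ in the same cell. The contribution is at most $N^{16}(4N/M)^{1-\gamma}\le\ell^{-3}$.

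For type 2 we treat the larger family with
$$
\ell^{-80}\le\delta L_i\le1.\tag{8}
$$
Suppose that two such rows meet $B(x,L_i)$, belong to the same triple, and are a distance $q$ apart. Then $\|jq\omega\|_{\mathbb T}\le2/L_i$, so (5) gives $q\ge L_i/(2\ell^{26})$. Each triple therefore supplies $O(\ell^{26})$ rows, each with $O(1)$ intervals meeting the square. The contribution, including columns, is at most $C\ell^{114}(2\rho\ell^{80})^{1/2}\le\ell^{-3}$.

For type 3 we have $L_i=N$. If $B(x,N)$ contains a skew triple, all its resonant sites are covered by an obstacle of type 1. Otherwise, choose a maximal set of resonant sites in $B(x,N)$ that differ pairwise by at least $\ell^2$ in both coordinates. It has at most two members. All resonant sites of the square therefore lie on $O(\ell^2)$ rows and columns.

By Lemma 5, a site of type 3 is dense in neither its row nor its column. A block of $T$ consecutive sites that contains a site failing the density test for $T$ has fewer than $\ell^{-7}T$ resonant sites. Each row or column of the square thus carries $O(\ell^{-7}N)$ sites of type 3. Since $N^\gamma=\ell$, their contribution is at most $C\ell^{-5}N(\ell/N)^{1-\gamma}\le C\ell^{-3}$.

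Summing over $k\ge k_0$, all the obstacles considered in this step contribute at most $1/(2R)$.

**Step 3: if $W_i(x)\le1/R$, then $x$ is $i$-good.** Such a site is not $i$-resonant, since an obstacle of level $i$ containing it would contribute at least $1$. This settles the case $i=k_0$.

Assume the claim for $i$, and suppose that $x$ is $(i+1)$-bad with $W_{i+1}(x)\le1/R$. At least $b=R/20-3$ of its shells contain an $i$-bad site. Choose such sites $x^1,\dots,x^b$ on different shells. The squares $B(x^l,L_i)$ lie in $B(x,L_{i+1})$ and are at least $8L_i$ apart.

Every obstacle counted in $W_{i+1}(x)$ has $d\le L_i$, so it meets at most one of these squares. With Step 2,
$$
\frac1b\sum_{l=1}^bW_i(x^l)\le\frac{R^{1-\gamma}}b\,W_{i+1}(x)+\frac1{2R}\le\frac1R .
$$
Some $x^l$ is therefore $i$-good, which is a contradiction.

**Step 4: the top scale.** Let $x\in B(0,L_{v+2})$ be $v$-bad, so that $W_v(x)>1/R$. By (R1), every obstacle of type 2 counted in $W_v(x)$ satisfies (8) with $i=v$. By Step 2, some obstacle of type 1 or 3 with $w>L_v$ must meet $B(x,L_v)$. Its level $k$ has $M_k>L_v$, and hence $\varepsilon_k\le L_v^{-20}$.

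So a square inside $B(x,2L_v)$ has an eigenphase within $L_v^{-20}$ of $\theta$. Two such sites at distance $5L_v$ or more would violate (R2). ∎

### E. Doubly exponential times

We now prove Theorem 2. Put $v_*=\lfloor L_{k_0}^{1/2}\rfloor$. Assume that $\omega$ is admissible up to $v_*$ and that $\alpha$ is $v$-regular for all $k_0\le v\le v_*$. These assumptions exclude measure at most $Cv_*/L_{k_0}\le K^c$.

For $0<|n|\le L_{v_*+2}$, let $v\ge k_0$ be the least integer with $|n|\le L_{v+2}$. For every $\theta$, at least one of the sites $0$ and $n$ is $v$-good. For $v>k_0$ this follows from the Proposition. For $v=k_0$ it follows from (R2) applied to single sites.

By Lemma 3, every eigenvector of $F_\Lambda$, for $\Lambda$ large, obeys
$$
u_\psi(0)u_\psi(n)\le g_v\max_{B(0,2L_{v+2})}u_\psi^2 .
$$
Expand $F_\Lambda^t|0\rangle$ in eigenvectors, use (3), and let $\Lambda\uparrow\mathbb Z^2$. This gives
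$$
u_{\Psi_t}(n)\le CL_v^2g_v\qquad\text{for all }t.\tag{9}
$$
These sites contribute at most $C\sum_vL_v^8g_v^2\le CL_{k_0}^8\varepsilon_{k_0}^{16}\le K/2$ to $E(t)$.

For the remaining sites, take $Y=B(0,L_{v_*+2}-1)$. Lemma 1(ii) and (9) give $\|[F,1_Y]\Psi_t\|\le g_{v_*}^{1/2}$, and so $\|(1-1_Y)\Psi_t\|\le t\,g_{v_*}^{1/2}$. Iterating $p_ie^{-iKV}=e^{-iKV}(p_i+K\sin x_i)$ gives $\|p_i^2\Psi_t\|\le Ct^2$. By the Cauchy–Schwarz inequality, the energy outside $Y$ is at most $Ct^3g_{v_*}^{1/2}$.

This is below $K/2$ for $t\le g_{v_*}^{-1/8}$. Finally, $g_{v_*}^{-1/8}\ge\exp(2^{v_*-k_0})\ge\exp(\exp K^{-c})$. ∎

### F. Infinite times

Let $\omega\in\Omega_K$. Our bound on the probability that (R1) fails does not decay with $v$, so we cannot demand regularity at every scale. We show instead that regular scales occur often enough.

For $\nu\ge2k_0$, call a site $o$ *$\nu$-shielded* if $a(o)$ is $v$-regular for some $v\in[\nu,2\nu]$.

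**Lemma 6.** A site fails to be $\nu$-shielded with probability at most $Ce^{-c\sqrt\nu}$.

*Proof.* We may take $o=0$. Put $b=\lfloor\sqrt\nu\rfloor$ and $v_l=\nu+lb$, and test the scales $v_0,\dots,v_{b-1}$. Failures of (R2), and failures of (R1) at levels with $80k>b$, have total probability at most $Ce^{-cb}$.

Consider a level with $80k\le b$, and write $\ell=L_k$ and $v=v_l$. For fixed $j$, (5) shows that the centres of the intervals forbidden by (R1) are at least $1/(2\ell^{52}L_v)$ apart. An interval of length $1/L_v$ therefore meets $O(\ell^{77})$ forbidden intervals in total. Each has length at most $2\ell^{-80}/L_v$. Also $1/L_{v_{l+1}}\le\ell^{-80}/L_v$.

Let $\mathcal P_l$ be the grid of mesh $1/L_{v_l}$ on $\mathbb T^2$. Let $A_l$ be the union of the cells of $\mathcal P_{l+1}$ that contain a point violating (R1) at scale $v_l$ and at a level with $80k\le b$. Then $A_l$ fills a fraction at most $C\sum_{k\ge k_0}L_k^{-3}\le1/2$ of each cell of $\mathcal P_l$. Since $A_0,\dots,A_{l-1}$ are unions of such cells, $\bigcap_{l<b}A_l$ has measure at most $2^{-b}$. ∎

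Let $o$ be $\nu$-shielded, with regular scale $v$. Let $\psi$ be an eigenvector with eigenphase $\theta$ and $u_\psi\le1$ on $B(o,L_{2\nu+1})\subset\Lambda$. By the Proposition, there is $r\in\{10L_v,20L_v\}$ such that all sites at distance $r$ or $r+1$ from $o$ are $v$-good. This radius satisfies $L_\nu\le r\le L_{2\nu+1}$. Lemmas 3 and 1(i) give
$$
u_\psi\le g_\nu\ \text{ on both shells},\qquad |\psi(o)|\operatorname{dist}\big(\theta,\sigma(B(o,r))\big)\le L_{2\nu+1}\,g_\nu .\tag{10}
$$

A state near $o$ could still tunnel to a distant ring of resonant segments surrounding $o$. The two states could have the same mean momentum, in which case (2) would not separate their eigenphases. We exclude this by counting states.

Put $\mu=\nu^3$, $D=L_{21\mu}$ and $\eta=g_\nu^{1/8}$. Since $\ln D=O(\nu^3)$ while $\ln(1/\eta)\ge2^{\nu/2}$, we have $\eta\le D^{-100}$.

Call $o$ *$\nu$-leaky* if, for some square $\Lambda\supset B(o,D)$, there is an eigenvector $\psi$ of $F_\Lambda$, not necessarily normalized, such that

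- $u_\psi\le1$ on $B(o,D)$,
- $|\psi(o)|\ge\eta$, and
- $|\psi(n)|\ge\eta$ for some $n$ with $L_{7\mu}\le|n-o|\le L_{9\mu}$.

This property depends only on $a(o)$. It defines a $\sigma$-compact, hence measurable, set of parameters.

**Lemma 7.** A site is $\nu$-leaky with probability at most $Ce^{-c\sqrt\nu}$.

*Proof.* Assume that eigenphases of disjoint squares in $B(0,2D)$ are more than $3\eta$ apart. By Lemma 2, this fails with probability at most $CD^{11}\eta$.

Let $\mathcal L$ be the set of $\nu$-leaky sites in $B(0,D)$ that are also $\nu$-, $3\mu$- and $9\mu$-shielded. Let $\mathcal Z$ be the set of sites in $B(0,2D)$ that are not $\mu$-shielded. For each $o\in\mathcal L$, choose an eigenvector $\psi$ as in the definition, with eigenphase $\theta_o$. We construct from it an approximate eigenvector of $F$ supported in $\mathcal Z$.

By (10), $\theta_o$ is within $D\eta^7\le\eta$ of an eigenphase of a square $B_o$, centred at $o$, of radius at most $L_{2\nu+1}$.

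Applying (10) with $3\mu$ and $9\mu$ in place of $\nu$ gives two radii $r_1$ and $r_2$. The annulus $Y=\{m:r_1<|m-o|\le r_2\}$ contains the site $n$. Lemma 1(ii) gives $\|(F-e^{2\pi i\theta_o})1_Y\psi\|\le D\eta^8$.

If $o'\in Y$ is $\mu$-shielded, the square around $o'$ supplied by (10) is disjoint from $B_o$. Its eigenphases are therefore at least $2\eta$ from $\theta_o$, and (10) gives $|\psi(o')|\le D\eta^7$. Delete all these sites from $1_Y\psi$ and normalize. The site $n$ is not deleted, so we obtain a unit vector $f_o\in\ell^2(\mathcal Z)$ with
$$
\|(F-e^{2\pi i\theta_o})f_o\|\le CD^2\eta^6\le\eta^4 .
$$

If $o,\tilde o\in\mathcal L$ are more than $2L_{2\nu+1}$ apart, then $B_o$ and $B_{\tilde o}$ are disjoint, so $\|\theta_o-\theta_{\tilde o}\|_{\mathbb T}\ge\eta$. Unitarity of $F$ then gives $|\langle f_o,f_{\tilde o}\rangle|\le\eta^3$. For a maximal family of sites separated in this way, the Gram matrix is strictly diagonally dominant, and the vectors are linearly independent. Consequently
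$$
|\mathcal L|\le CL_{2\nu+1}^2\,|\mathcal Z| .
$$

Take expectations, using Lemma 6 at index $\mu$ and the fact that every $a(o)$ is uniformly distributed. The probability that $0\in\mathcal L$ is at most
$$
CL_{2\nu+1}^2e^{-c\nu^{3/2}}+CD^{11}\eta\le Ce^{-c\sqrt\nu}.
$$
Lemma 6 also bounds the probability that one of the three shielding conditions fails. ∎

*Proof of Theorem 1.* Suppose that $o$ is not $\nu$-leaky and that $L_{7\mu}\le|n-o|\le L_{9\mu}$. Every eigenvector of $F_\Lambda$, for $\Lambda\supset B(o,D)$, then satisfies $|\psi(o)\psi(n)|\le\eta\max_{B(o,D)}u_\psi^2$. Sum over an orthonormal eigenbasis using (3), and let $\Lambda\uparrow\mathbb Z^2$:
$$
\sup_t|\langle n|F^t|o\rangle|\le CL_{21\nu^3}^2\,g_\nu^{1/8}\qquad\text{for }L_{7\nu^3}\le|n-o|\le L_{9\nu^3}.\tag{11}
$$
The ranges for consecutive $\nu$ overlap, and the right side decays faster than every power of $|n-o|$.

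By Lemma 7 and the Borel–Cantelli lemma, for almost every $\alpha$ each site is $\nu$-leaky for only finitely many $\nu$. This proves the moment bound in (a). Every orbit $\{F^t|o\rangle\}$ is then precompact. A vector with precompact orbit lies in the closed span of the eigenvectors, so the spectrum is pure point.

For (b), put $\nu_*=\lfloor(v_*/7)^{1/3}\rfloor\ge2k_0$. Outside a set of $\alpha$ of measure $K^c$, the bound (9) holds and the origin is not $\nu$-leaky for any $\nu\ge\nu_*$. The sites covered by (9) contribute at most $K/2$ to the energy. By (11), the others contribute at most $C\sum_{\nu\ge\nu_*}L_{21\nu^3}^8g_\nu^{1/4}\le K/2$.

It remains to estimate $\dim_H\Omega_K$. Jarník proved that the badly approximable numbers have Hausdorff dimension one [13]. Given $s\in(1-1/800,1)$, there is therefore an $A$ for which
$$
\{\omega:\ \|q\omega\|_{\mathbb T}\ge1/(Aq)\ \text{ for all }q\ge1\}
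$$
has positive $s$-dimensional Hausdorff content. For small $K$, these $\omega$ satisfy (5) for every $v$. The $s$-dimensional content of $\bigcup_{k\ge k_0}X_k$ is at most
$$
\sum_{k\ge k_0}N_k^{-1}\varepsilon_k^{\,s-1}\le\sum_{k\ge k_0}N_k^{-1/2},
$$
which tends to zero with $K$. Hence $\dim_H\Omega_K\ge s$ for all sufficiently small $K$. ∎

### G. Dynamical phases in parameter space

We finally prove Theorem 3, for any $K>0$. The argument adapts quantum resonance [14] and the category argument of Casati and Guarneri [15].

Let $q$ be prime, let $\alpha_1,\alpha_2,\omega$ be multiples of $1/q$, and let $\omega\notin\mathbb Z$. Such parameters are dense in $\mathbb T^3$. The free evolution is a linear combination of the translations $x\mapsto x+y$, with $y\in(2\pi/q)\mathbb Z_q^2$. The identity has the coefficient
$$
G=q^{-2}\sum_{n\in\mathbb Z_q^2}e^{-2\pi i\phi(n)}.
$$
The sum over $n_1$ selects exactly one value of $n_2$, so $|G|=1/q$.

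It follows that $\Psi_t(x)$ is a finite combination of the functions
$$
\exp\big[-iK\operatorname{Re}(\zeta_1e^{ix_1}+\zeta_2e^{ix_2})\big],\qquad |\zeta_i|\le t .
$$
These functions are linearly independent, because they have distinct growth rates along $x_i=x_i^0-is$, $s\to\infty$, for generic real $x^0$. For $t\ge1$, the term $\zeta=(t,t)$ occurs in $\Psi_t$ with a coefficient proportional to $G^{t-1}\ne0$, and it occurs at no earlier time. Hence no nonzero polynomial in $F$ annihilates $\Psi_0$.

Up to normalization, the vector $(\Psi_t(x+y))_y$ equals $U(x)^t\mathbf 1$, where $U(x)$ is an analytic unitary matrix. On a small disc where the number of distinct eigenvalues is maximal, write $U=\sum_be^{i\lambda_b}\Pi_b$, with analytic eigenphases and projections. Then
$$
\nabla(U^t\mathbf 1)=it\sum_b(\nabla\lambda_b)\,e^{it\lambda_b}\,\Pi_b\mathbf 1+O(1).
$$
If $\sum_b|\nabla\lambda_b|^2\|\Pi_b\mathbf 1\|^2$ vanished on the disc, a nonzero polynomial in $F$ would annihilate $\Psi_0$ there, and by analyticity everywhere. Therefore $\liminf E(t)/t^2>0$ at these parameters.

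At fixed $t$, $E(t)$ is continuous in $(\alpha,\omega)$, because $\Psi_t$ is norm-continuous and has uniformly bounded fourth moments. For each $m\ge2$, the parameters with $E(t)>t^2/\ln t$ for some $t\ge m$ thus form an open dense set. Baire's theorem completes the proof. ∎

Rational independence of $1,\alpha_1,\alpha_2,\omega$ also holds on a dense $G_\delta$ set, so irrationality alone does not ensure localization at any $K>0$. Moreover, no growth law $E(t)\sim t^\beta$ with $\beta<2$ can hold throughout an open set of $(\alpha_1,\alpha_2,k_p)$.

## V. Entanglement production in the $m$-LKR

Let $S(t)$ be the von Neumann entropy of the first rotor in the state $\Psi_t$. The Gibbs variational inequality gives, for every $b>0$,
$$
S(t)\le b\,E(t)+\ln\sum_{m\in\mathbb Z}e^{-bm^2}.
$$
In the setting of Theorem 1(a), the entanglement is therefore bounded for all time. Choosing $b=\ln(1/K)$ gives
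$$
S(t)\le K\ln(1/K)+3K .
$$
This holds for all $t$ in the setting of Theorem 1(b), and for $t\le\exp(\exp K^{-c})$ in that of Theorem 2. No random-matrix assumption is involved.

## VI. Conclusions

The weakly kicked $m$-LKR has a permanently localized regime, with pure point spectrum, bounded momentum moments and bounded entanglement, at arbitrarily large classical chaos parameter. For most parameters in the sense of Lebesgue measure, localization lasts at least a doubly exponential time. At every kick strength, however, a dense set of irrational parameters is not localized.

The results have three limitations. The threshold $K_0$ given by the proof is far below the kick strengths simulated in Ref. [8], and the particular frequencies $(\sqrt3,\sqrt5)$ used there are not decided. The set $\Omega_K$ consists of badly approximable numbers and has Lebesgue measure zero. We have not proved permanent localization for a set of couplings of positive measure, because very good rational approximations of $\omega$ allow resonant segments to crowd together. Finally, the long-time behaviour of typical parameters in the observed subdiffusive and diffusive regimes is not settled here.
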